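# Fair Lotteries Against Coalitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks when parties with conflicting preferences can draw a lottery by a cryptographic protocol that no coalition profits from manipulating. We give a linear condition on preferences and coalitions. If it holds and oblivious transfer exists, every lottery can be drawn; if it fails, almost none can. We use it to determine exactly how much collusion a many-sided coin toss can withstand, which was an open problem.

## 1 Introduction

Parties who distrust one another often need to draw a lottery together. Cryptography lets them do so without a trusted host, but with one defect: whoever learns the result first can walk away. Cleve (1986) showed that some bias is therefore unavoidable once half of the parties may collude. The protocol of Blum (1983) lives with this defect. Two parties want opposite outcomes and one who quits is declared the loser, so bias is possible but never profitable.

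How far does Blum's idea reach? Wu, Asharov, and Shi (2022) found the largest coalition that a fair two-sided coin can withstand. For coins with more sides, Thyagarajan, Soni, and Wu (2024) gave protocols and impossibility results that leave a gap. For general preferences, studied by Zhang and Wu (2025), we know of no characterization. We close the first gap for every profile of favorite outcomes, and we give a characterization for almost every profile of general preferences.

An example shows the difficulty. Ten colleagues choose a retreat uniformly from three venues. Two of them want the coast, four the lake, and four the mountains. Each gets $1$ if her favorite is chosen and $0$ otherwise, so a coalition of size $s$ is due $s/3$. Up to seven may collude.

If three lake supporters quit, the others can switch to an even draw between the coast and the mountains. Any coalition behind the quitters then gets at most $(s-3)/2<s/3$. Now suppose instead that one supporter of each venue quits. Any change to the lottery favors some venue, and the quitters may have a silent partner who supports it. So this trio cannot be punished. There are two disjoint trios of this kind, and each is the complement of a seven-person coalition. We show that this alone rules out a fair protocol. When at most six may collude, no such pair of groups exists, and neither does any other obstacle.

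Our main result generalizes the example. A fair protocol exists unless two coalitions cover all the parties and each can withdraw the members it does not share with the other without being punished. If two such coalitions exist and their payoffs are correlated, no fair protocol does.

We treat the numbers of parties and outcomes as fixed, and our protocol's cost grows at least exponentially in the former. The general theorem also leaves one case undecided, in which all the relevant correlations are exactly zero. That case has measure zero, and we prove that it never arises for many-sided coins.

Section 2 sets up the model and Section 3 gives the characterization. Section 4 considers coalitions that cannot pool their gains, Section 5 treats many-sided coins, and Section 6 concludes. The Appendix contains the proofs.

**Related Literature:** Chung, Guo, Lin, Pass, and Shi (2018) introduced the fairness notions that we use and studied them for two outcomes. The bounds of Thyagarajan, Soni, and Wu (2024) agree up to an additive constant for a range of parameters, and up to a constant factor in the worst case. They also give a protocol for non-uniform lotteries. Other recent work varies the model: Branco et al. (2025) keep preferences private, Liu-Zhang et al. (2026) prove impossibility against unbounded coalitions, and Ball et al. (2026) obtain unbiased coins from timing assumptions, which we do not make.

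Our impossibility proof extends the argument by which Wu, Asharov, and Shi (2022) split the parties into three groups and reduce to Cleve's theorem. Agrawal and Prabhakaran (2013) showed that correlation is the obstacle to fair sampling between two parties.

Our protocol builds the outcome from many small steps, as in Awerbuch et al. (1985). It keeps backup values for the parties who survive an abort, as in Moran, Naor, and Segev (2009), Beimel, Omri, and Orlov (2010), and Gordon et al. (2011). What is new is a set of backups that is unbiased against exactly those aborts that cannot be punished.

## 2 Model

There are parties $N=\{1,\dots,n\}$ and a finite set $\Omega$ of $m\ge2$ outcomes. The target lottery $\mu$ has full support on $\Omega$. A *coalition* is a nonempty proper subset of $N$. For $u,d\in\mathbb R^\Omega$, write $u\cdot d=\sum_\omega u(\omega)d(\omega)$.

**Protocols.** The parties have independent random tapes and no trusted setup. They communicate in synchronous rounds over a broadcast channel and private channels. Their running time and the number of rounds are polynomial in a security parameter $\lambda$.

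An adversary controls a fixed coalition and runs in non-uniform polynomial time. In each round it sees the messages sent to it before choosing its own. A quantity is *negligible* if it vanishes faster than any inverse polynomial in $\lambda$.

A *protocol for $\mu$* gives each honest party an output in $\Omega$ and meets two requirements, each up to negligible error. The honest outputs agree against every adversary, and their common value, the *outcome*, has law $\mu$ when everyone is honest.

**Fairness.** A *constraint* is a pair $(C,u)$ of a coalition and a non-constant function $u\in\mathbb R^\Omega$. Let $\Gamma$ be a finite set of constraints.

**Definition 1.** A protocol for $\mu$ is **$\Gamma$-fair** if, for each $(C,u)\in\Gamma$ and each adversary controlling $C$, the expected value of $u$ at the outcome exceeds $u\cdot\mu$ by at most a negligible amount.

The standard notions take this form. Give party $i$ a utility $u_i\in\mathbb R^\Omega$, fix $1\le t\le n-1$, and discard constant functions below.

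**Example 1.** *Cooperative-strategy-proof (CSP) fairness* asks that no coalition of at most $t$ parties can raise its total utility. The constraints are $(C,u_C)$ for $|C|\le t$, where $u_C=\sum_{i\in C}u_i$.

**Example 2.** *Maximin fairness* asks that no such coalition can harm an outsider. The constraints are $(C,-u_i)$ for $|C|\le t$ and $i\notin C$.

Our positive results assume that oblivious transfer exists. Our negative results need no assumption. If $\mu$ or $\Gamma$ involves irrational numbers, the protocol takes the leading digits of finitely many real constants as advice.

## 3 Which Lotteries Can Be Drawn Fairly?

### 3.1 Penalties and Conflicts

When a set $B$ of parties quits, the others know only that the deviating coalition contains $B$. Their response must not reward any coalition that does.

**Definition 2.** A **penalty** for $B$ is a vector $d\in\mathbb R^\Omega$ whose entries sum to zero, such that $u\cdot d\le0$ for every $(C,u)\in\Gamma$ with $C\supseteq B$. A constraint $(C,u)$ is **tight** at $B\subseteq C$ if $u\cdot d=0$ for every penalty $d$ for $B$.

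A constraint that is tight at $B$ is also tight at every subset of $B$, because a smaller set has fewer penalties.

**Definition 3.** Constraints $(C,u)$ and $(C',u')$ **conflict** if $C\cup C'=N$, the first is tight at $N\setminus C'$, and the second is tight at $N\setminus C$.

Tightness is checked by linear programming. Neither definition involves $\mu$.

### 3.2 Conflict as the Only Obstacle

**Theorem 1.**

*(a) Suppose that oblivious transfer exists. If no two constraints in $\Gamma$ conflict, there is a $\Gamma$-fair protocol for $\mu$.*

*(b) If $(C,u)$ and $(C',u')$ conflict and $\operatorname{Cov}_\mu(u,u')\ne0$, there is no $\Gamma$-fair protocol for $\mu$.*

Part (b) rests on a conservation law. An abort that cannot be punished must leave the coalition's conditional expected payoff unchanged. In a conflict, this keeps the covariance of the two sides' fallback outcomes constant from round to round. That covariance starts at zero and ends at $\operatorname{Cov}_\mu(u,u')$.

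For part (a), the parties move a public lottery toward a sure outcome by a random walk with tiny steps. Whenever someone quits, they also shift it by a penalty that is much larger than a step. This deters every abort at which the coalition's constraint is not tight.

The remaining aborts must have no effect at all on average. To achieve this, every subset of parties holds a secret estimate of the next step, which it uses if the others leave. We correlate the errors in these estimates so that a coalition learns nothing about the error of any set it could leave behind unpunished. The correlations can be chosen consistently as long as no two sets must each be protected against the other, and that is what the absence of conflict guarantees.

**Corollary 1.** *Suppose that oblivious transfer exists. If $\Gamma$ has no conflict, every full-support lottery has a $\Gamma$-fair protocol. Otherwise, the lotteries that have one form a set of measure zero.*

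The exceptional set need not be empty. Take two parties and $\Omega=\{0,1\}^2$, and forbid party $i$ to move the mean of bit $i$ in either direction. These constraints conflict. Yet the parties can draw any product lottery by letting each announce the other's bit.

### 3.3 Arbitrary Preferences

For CSP fairness, the condition usually takes a simpler form. Call $B$ *punishable* if some lottery gives every coalition $C\supseteq B$ with $|C|\le t$ strictly less total utility than $\mu$ does.

**Corollary 2.** *Suppose that oblivious transfer exists, and fix $\mu$. For Lebesgue-almost every profile $(u_1,\dots,u_n)$, a CSP-fair protocol against coalitions of size at most $t$ exists if and only if, of any two disjoint sets of $n-t$ parties, at least one is punishable.*

When $t<n/2$ there are no two such sets, and we recover the familiar fairness of an honest majority.

## 4 What If Coalitions Cannot Pool Their Gains?

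CSP fairness treats a coalition as one agent, which presumes side payments. Without them, a coalition deviates only if every member gains. Chung et al. (2018) showed that this strong Nash requirement can be met for a two-sided coin. It can be met in general.

**Theorem 2.** *Suppose that oblivious transfer exists. For every utility profile and every $\mu$, there is a protocol for $\mu$ such that, for every coalition $C$ and every adversary controlling it, the smallest expected gain among the members of $C$ is at most negligible.*

The proof punishes one party while rewarding others, in the manner of the player-specific punishments of Fudenberg and Maskin (1986) and the scapegoat schemes that Ali and Liu (2019) use against coalitions in repeated games. Here such punishments serve to remove every conflict.

## 5 An Application to Many-Sided Coins

Let $\Omega=\{1,\dots,m\}$ and let $\mu$ be uniform. Each party gets $1$ from her favorite outcome and $0$ from the rest. Outcome $j$ has $n_j\ge1$ supporters. Write $\mathbf n=(n_1,\dots,n_m)$, write $|h|$ for the sum of the entries of a vector $h$, and set
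$$K=\min\{t/m,\ n_1,\dots,n_m\}.$$
We assume throughout this section that oblivious transfer exists.

**CSP Fairness.** For nonnegative integer vectors $h$ and $h'$, say that $P(h,h')$ holds if either $\max_jh_j<K$, or else $\max_jh_j=K$ and

1. $h'_j=n_j-K$ whenever $h_j=K$;
2. $h'_j=0$ whenever $n_j=K$;
3. $|h'|=n-t$ if $t=mK$.

The pair $(h,h')$ is *admissible* if $h+h'\le\mathbf n$, both $|h|$ and $|h'|$ are at least $n-t$, and both $P(h,h')$ and $P(h',h)$ hold. It is a *standoff* if, in addition, neither $\mathbf n-h$ nor $\mathbf n-h'$ is a constant vector.

**Proposition 1.** *A CSP-fair protocol against coalitions of size at most $t$ exists if and only if there is no standoff. In particular:*

*(a) If $K$ is not an integer, one exists if and only if $\sum_j\min\{n_j,2\lfloor K\rfloor\}<2(n-t)$.*

*(b) Let $t^*$ be the real solution of $\sum_j\min\{n_j/2,\ t/m,\ \min_kn_k\}=n-t$. One exists for every $t<t^*$, and for no $t\ge t^*+m+1$.*

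The first sentence gives the exact threshold for every $m$ and every profile. The case $m=2$ is the one settled by Wu, Asharov, and Shi (2022).

In the retreat example, $\mathbf n=(2,4,4)$. For $t=7$, the pair $h=h'=(1,1,1)$ is a standoff. For $t=6$, the only admissible pair is $h=h'=(0,2,2)$, and $\mathbf n-h$ is constant. So the threshold is six.

**Maximin Fairness.** Here the answer is shorter. Let $z$ be the number of outcomes that have exactly one supporter.

**Proposition 2.** *A maximin-fair protocol against coalitions of size at most $t$ exists if and only if $2t<n+z$. The same holds for every full-support $\mu$.*

Each lone supporter thus adds half a party to the honest-majority bound. When $z=n$, the problem is leader election and any coalition can be tolerated.

## 6 Conclusion

A fair lottery needs to handle two kinds of abort. Those that can be punished require only small steps. Those that cannot be punished require unbiased backups, and such backups exist whenever no two coalitions conflict.

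Two questions remain. One is to classify the exceptional lotteries under which every conflict is uncorrelated. The other is whether the thresholds of Section 5 can be reached at a cost polynomial in the number of parties.

## A Appendix

Shifting a function by a constant or scaling it by a positive number changes neither fairness nor tightness. We call $u$ *centered* if $u\cdot\mu=0$. We write $\mathrm{negl}$ for a negligible quantity and $e_\omega$ for a unit vector.

We use one cryptographic result (Goldreich, Micali, and Wigderson, 1987; see Ishai, Ostrovsky, and Zikas, 2014, and Cohen and Lindell, 2017).

**Fact.** *Given oblivious transfer and broadcast, every randomized polynomial-time functionality can be securely computed with identifiable abort against any number of malicious parties. In the ideal model, the adversary receives the corrupted parties' outputs. It then either lets the honest parties receive theirs, or names a corrupted participant, whose name all honest parties receive instead.*

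### A.1 Proof of Theorem 1(a)

**Preliminary Results.** We describe the protocol through a dealer. The dealer keeps an *active set* $S$, initially $N$, a public state, and a private *register* for each nonempty $T\subseteq S$.

In one *step*, the dealer computes in randomized polynomial time a proposed public state and proposed registers. It shows the adversary, who controls $C$, the proposed public state and the proposed registers of all sets $T\subseteq C$. The adversary either accepts or names some $\ell\in C\cap S$. In the second case, the proposal is discarded, $\ell$ is publicly removed from $S$, and the registers of sets containing $\ell$ are erased.

**Lemma 1.** *Suppose that oblivious transfer exists. Consider a dealer process with polynomially many steps whose outcome is a function of the final public state. There is a protocol in which, up to negligible error, the honest outputs agree and any law that an adversary can induce on them can be induced against the dealer by the same coalition.*

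*Proof.* Each step is one secure computation among the active parties. It splits each proposed register $T$ into XOR shares for the members of $T$. It signs each share, together with $T$ and the holder's name, under a fresh key. It gives every active party her signed shares, the public state, and the verification key. Signatures exist because oblivious transfer implies one-way functions (Rompel, 1990).

The next computation has the last accepted public state and verification key built in, and takes the signed shares of the surviving registers as inputs. If some party's input is missing or invalid, it outputs only the name of the first such party, who is then removed.

By unforgeability, valid inputs are the true shares except with negligible probability, and an honest party is never named. If $T\not\subseteq C$, the shares of register $T$ held by $C$ are uniformly random. So an execution with ideal secure computations can be simulated from what the dealer shows. The Fact and sequential composition (Canetti, 2000) complete the proof. ∎

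For nonempty sets $R$ and $T$, write $R\to T$ if some constraint $(C,u)$ has $R\subseteq C$ and $N\setminus T\subseteq C$, and is tight at $N\setminus T$.

**Lemma 2.** *If no two constraints conflict, then $R\to T$ and $T\to R$ never both hold.*

*Proof.* Suppose that $(C,u)$ witnesses $R\to T$ and $(C',u')$ witnesses $T\to R$. Then $N\setminus C'\subseteq N\setminus T\subseteq C$. So $C\cup C'=N$, and $(C,u)$ is tight at $N\setminus C'$. Symmetrically, $(C',u')$ is tight at $N\setminus C$. This is a conflict. ∎

The next lemma produces one step of the random walk.

**Lemma 3.** *Suppose that no two constraints conflict. There is a dealer subroutine of at most $3n+1$ steps that, from any active set, publishes a number $X\in[-\lambda,\lambda]$ with two properties.*

*(a) If nobody is removed, then $X=X^\circ$. Here $X^\circ\in[-\lambda,\lambda]$ is symmetric, independent of the past, and has $\mathbb E[(X^\circ)^2]\ge1/2$ for large $\lambda$.*

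*(b) Let $(C,u)\in\Gamma$ and let the adversary control $C$. Let $A$ be the event that somebody is removed during the subroutine and $(C,u)$ is not tight at the complement of the final active set. Then, conditional on the past,*
$$|\mathbb E[X]|\le2\lambda\Pr[A]+\mathrm{negl}.$$

*Proof.* Let $\delta=2^{-\lambda}$. Each Gaussian draw below has mean zero and is rounded to the nearest multiple of $\delta$ in every coordinate. Such draws can be sampled in polynomial time within statistical distance $2^{-\lambda}$, so we treat them as exact.

*The subroutine.* Register $T$ holds a number $v_T$, initially $0$. The first step sets $v_S$ to a standard normal draw. Let $X^\circ$ be that draw clipped to $[-\lambda,\lambda]$. Whether or not this step is accepted, the dealer then runs an *opening* for the current active set $S$. An opening has three steps, in which $R$ and $T$ range over the nonempty proper subsets of $S$.

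1. *Mask.* Draw a Gaussian vector $(a_T,b_T)_T$, specified below. Replace each $v_T$ by $v_T+a_T$, and store the $b_T$ in register $S$.
2. *Transfer.* Replace each $v_T$ by $v_S+b_T$.
3. *Publish.* Announce $v_S$ clipped to $[-\lambda,\lambda]$ as $X$, and reset all registers to $0$.

If a party is removed during an opening, a new opening begins for the survivors, with the registers as they then stand. Part (a) is immediate.

A *history* is a sequence of responses by the adversary within the subroutine. Attach an independent draw to each history that calls for one, and let the dealer use the draws of the histories it visits. Along a fixed history, every number $y$ that the dealer computes is an integer combination of rounded draws. Let $y^*$ be the same combination of the unrounded draws. The starred numbers along that history are jointly Gaussian.

At the start of an opening, put
$$c_T=-\operatorname{Cov}(v_S^*,\ v_T^*-v_S^*).$$
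The new vector has $\operatorname{Cov}(a_T^*,b_R^*)=c_T$ when $R\to T$, and all its other off-diagonal covariances are zero. Its variances equal $1+2^n\max_T|c_T|$, so its covariance matrix is diagonally dominant and hence positive definite. By induction, all covariances are integers that depend only on the history. The number of histories does not depend on $\lambda$.

*An invariant.* Fix $(C,u)$. Let $\mathcal T$ be the family of sets $T$ such that $N\setminus T\subseteq C$ and $(C,u)$ is tight at $N\setminus T$. It is closed under taking supersets. Call a removal *regular* if it leaves the active set in $\mathcal T$. Then $A$ is the event that some removal is not regular. Call $v_T-v_S$ the *gap* of $T$.

We claim the following along every history whose removals are all regular. For each $T\in\mathcal T$ with $T\subsetneq S$, the starred gap of $T$ is uncorrelated with the starred version of every number shown so far in the subroutine, including those in a pending proposal.

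We drop the stars while proving the claim. It holds at the first step and just after it, since only zeros are shown. Suppose that it holds at the start of an opening, where $T$ has gap $G_T$. Let $R\subseteq C\cap S$ be nonempty. The current $v_R$ is zero or has already been shown. We have $R\ne T$, because $T$ contains the honest parties. We also have $R\to T$, so $T\to R$ fails by Lemma 2.

- *Mask* shows $v_R+a_R$. The new draws are independent of everything earlier, and $\operatorname{Cov}(a_T,a_R)=0$. So both the old gap $G_T$ and the new gap $G_T+a_T$ are uncorrelated with everything shown.
- *Transfer* shows $v_S+b_R$. For the old gap,
$$\operatorname{Cov}(G_T+a_T,\ v_S+b_R)=-c_T+c_T=0.$$
The new gap is $b_T$. It is uncorrelated with $b_R$ and with everything that predates the opening, including $v_S$. It is uncorrelated with $a_R$ because $T\to R$ fails.
- *Publish* shows a function of $v_S$, and $v_S$ is uncorrelated with $b_T$.

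Finally, a regular removal replaces $S$ by some $S'\in\mathcal T$. The gap of $T\subsetneq S'$ becomes the old gap of $T$ minus the old gap of $S'$. This proves the claim.

*Rounding.* Fix a history and the adversary's coins. Let $E$ be an event determined by the numbers shown along that history. Let $y^*$ be uncorrelated with their starred versions. We show that
$$|\mathbb E[y\mathbf 1_E]|=O(\delta).\tag{1}$$

List the unrounded draws as $\xi\sim\mathcal N(0,\Sigma)$, and let $[\xi]$ be their rounding. Write $y^*=\langle\alpha,\xi\rangle$, and write the shown numbers as $W[\xi]$. Here $\alpha$, $W$ and $\Sigma$ have integer entries, and $W\Sigma\alpha=0$.

Shifting $\xi$ by $\delta\Sigma\alpha$ commutes with rounding and leaves $W[\xi]$ unchanged. Comparing the shifted and unshifted Gaussian densities gives
$$\Pr[E]=\mathbb E\Big[\mathbf 1_E\exp\big(\delta y^*-\tfrac12\delta^2\operatorname{Var}y^*\big)\Big].$$
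The exponential differs from $1+\delta y^*$ by $O(\delta^2)$ in $L^1$. Hence $\mathbb E[y^*\mathbf 1_E]=O(\delta)$. Since $|y-y^*|=O(\delta)$, we obtain (1).

*Part (b).* Let $Y$ be the value of $v_S$ just before the first irregular removal, or at publication if there is none. Then $Y$ is a sum of finitely many terms $y\mathbf 1_E$. One term is the first draw, on the event that the first step is accepted. Each other term is the gap of the surviving set at a regular removal, on the event that the run follows a given history ending in that removal.

By the claim, (1) applies to every term, so $\mathbb E[Y]=O(\delta)$. The variances involved are bounded, so clipping $Y$ to $[-\lambda,\lambda]$ changes its mean negligibly. The clipped value equals $X$ outside $A$, and differs from $X$ by at most $2\lambda$ on $A$. ∎

**Proof of Theorem 1(a).** Center each $u$ and scale it so that $\|u\|_\infty\le1$. For each coalition $B$, choose a penalty $d_B$ with $\|d_B\|_\infty<1$ such that $u\cdot d_B<0$ for every $(C,u)$ with $C\supseteq B$ that is not tight at $B$. A scaled sum of one witness for each such constraint will do. Choose a rational $\beta\in(0,1]$ such that all these negative numbers are at most $-\beta$.

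For a positive vector $\nu$, let $\rho(\nu)$ be its second-largest entry divided by its smallest. Fix an integer $\Lambda\ge2^n\max\{\rho(\mu),2\}$, and set
$$\varepsilon=\frac1{4m\Lambda},\qquad\eta=\frac{\varepsilon\beta}{4\lambda},\qquad J=\Big\lceil\frac{32\lambda}{\eta^2}\Big\rceil.$$

The public state contains a lottery $\nu$, initially $\mu$. The dealer repeats the following $J$ times. Let the *leader* $\omega$ be a most likely outcome under $\nu$, and let $s=1-\nu(\omega)$. Run the subroutine of Lemma 3, let $B$ be the set of all parties removed so far, and replace $\nu$ by
$$\nu'=\nu+\eta X(\nu-e_\omega)+\varepsilon s\,d_B\,\mathbf 1\{\text{somebody was removed in this repetition}\}.$$
The outcome is the leader of the final lottery.

In the implementation, $\mu$ and each $d_B$ are replaced by rational vectors within $2^{-\lambda}$ that have the same sums. This changes the bounds below negligibly. The numbers then have polynomial length, because each update is affine in $\nu$.

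*The lottery stays positive.* We show by induction that $\nu$ is positive and $\rho(\nu)\le\Lambda$. Let $\bar\nu=\nu+\eta X(\nu-e_\omega)$. All entries other than the leader's are multiplied by the same factor $1+\eta X$. Since $|\eta X|\le1/(4m)$ and $\nu(\omega)\ge1/m$, every entry is multiplied by a factor in $[3/4,5/4]$.

The second-largest entry of $\bar\nu$ is at most its largest entry outside $\omega$. So if $\bar\nu$ attains its minimum outside $\omega$, then $\rho(\bar\nu)\le\rho(\nu)$. If it attains its minimum at $\omega$, then $\rho(\bar\nu)\le5/3$. In either case $\rho(\bar\nu)\le\max\{\rho(\nu),2\}$.

Next, $s\le m\Lambda\min\nu\le\frac43m\Lambda\min\bar\nu$, so $\varepsilon s\le\frac13\min\bar\nu$. The penalty therefore multiplies each entry by a factor in $[2/3,4/3]$, and at most doubles $\rho$. There are at most $n-1$ penalties, which completes the induction.

*The lottery converges.* Let $s'=1-\max\nu'$. If nobody is removed, then $s'\le s(1+\eta X^\circ)$. Otherwise,
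$$s'\le s(1+\eta X+\varepsilon)\le2s\le4s(1+\eta X^\circ).$$
So the potential $\Psi=2^{-|B|}\sqrt s$ always satisfies $\Psi'\le\Psi\sqrt{1+\eta X^\circ}$.

For $|y|\le1/2$ we have $\sqrt{1+y}\le1+y/2-y^2/16$. By Lemma 3(a), each repetition multiplies $\mathbb E[\Psi]$ by at most $1-\eta^2/32$. Hence the final $s$ has expectation at most $2^ne^{-\lambda}$, whatever the adversary does. The law of the outcome is therefore within negligible distance of the mean of the final $\nu$.

When everyone is honest, $\nu$ is a martingale, so the outcome has law $\mu$ up to negligible error.

*No constraint is violated.* Let $(C,u)\in\Gamma$ and let the adversary control $C$. Condition on the past at the start of a repetition. We have $|u\cdot(\nu-e_\omega)|\le2s$. Since $B\subseteq C$, the penalty never raises $u\cdot\nu$, and on the event $A$ it lowers it by at least $\varepsilon s\beta$. By Lemma 3(b),
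$$\mathbb E[u\cdot\nu'-u\cdot\nu]\le2\eta s\,(2\lambda\Pr[A]+\mathrm{negl})-\varepsilon s\beta\Pr[A]\le\mathrm{negl},$$
because $4\eta\lambda=\varepsilon\beta$. Summing over the $J$ repetitions shows that the dealer process is fair. Lemma 1 turns it into a protocol. ∎

### A.2 Proof of Theorem 1(b)

Suppose that a $\Gamma$-fair protocol with $L$ rounds exists. Center all functions, and call the two conflicting constraints $(C,f)$ and $(C',g)$. Put
$$H=N\setminus C,\qquad H'=N\setminus C',\qquad M=C\cap C'.$$
These sets partition $N$, with $C=H'\cup M$ and $C'=H\cup M$.

Write $\approx$ for equality up to a negligible error. The errors below are uniform over rounds, because a non-uniform adversary can be given the worst round as advice.

*Step 1: If only $H'$ deviates, the expected value of $f$ is $\approx0$.*

Since $(C,f)$ is tight at $H'$, Farkas' lemma writes $-f$ as a constant plus a nonnegative combination of functions from constraints whose coalitions contain $H'$. The constant is zero because all the functions are centered.

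Each of those coalitions can carry out the deviation of $H'$ while its other members behave honestly. By agreement, this yields the same outcome. So each of those functions has expectation at most $\mathrm{negl}$, and $f$ has expectation at least $-\mathrm{negl}$. The constraint $(C,f)$ gives the reverse bound.

*Step 2: The covariance of the fallback outcomes is conserved.*

Draw all the random tapes once, and let $\omega$ be the honest outcome. For $0\le\tau\le L$, let $p_\tau$ be the output of a fixed member of $H$ when $H'$ falls silent after round $\tau$. Let $q_\tau$ be the output of a fixed member of $H'$ when $H$ falls silent after round $\tau$. Then $p_L=q_L=\omega$ except with negligible probability.

Fix $\tau<L$, $\sigma\le\tau+1$, and $o\in\Omega$. Coalition $C$ can play honestly through round $\tau$ and wait for the messages of $H$ in round $\tau+1$. It can then compute $q_\sigma$ by simulating its own members. If $q_\sigma=o$, it silences $H'$. Otherwise it continues honestly. Fairness gives
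$$\mathbb E\big[(f(p_\tau)-f(\omega))\,\mathbf 1\{q_\sigma=o\}\big]\le\mathrm{negl}.$$

By Step 1, these expectations sum over $o$ to $\approx0$. So each of them is $\approx0$. Multiply by $g(o)$ and sum. Writing $Q(\tau,\sigma)=\mathbb E[f(p_\tau)g(q_\sigma)]$, we obtain
$$Q(\tau,\sigma)\approx\mathbb E[f(\omega)g(q_\sigma)]\qquad\text{whenever }\sigma\le\tau+1.$$
This also holds for $\tau=L$. By symmetry,
$$Q(\tau,\sigma)\approx\mathbb E[f(p_\tau)g(\omega)]\qquad\text{whenever }\tau\le\sigma+1.$$

The second relation gives $Q(\tau-1,\tau-1)\approx Q(\tau-1,\tau)$. The first gives $Q(\tau-1,\tau)\approx Q(\tau,\tau)$. Since $L$ is polynomial,
$$Q(0,0)\approx Q(L,L)\approx\operatorname{Cov}_\mu(f,g).$$

*Step 3: The covariance starts at zero.*

Let $\theta$ denote the tapes of $M$. The output $p_0$ depends only on the tapes of $H\cup M$, and $q_0$ only on those of $H'\cup M$. So they are independent given $\theta$.

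Let $\varphi(\theta)=\mathbb E[f(p_0)\mid\theta]$. Coalition $C$ can fix any value of $\theta$ and silence $H'$ from the start, so $\max_\theta\varphi(\theta)\le\mathrm{negl}$. By Step 1, $\mathbb E[\varphi]\approx0$. Hence $\mathbb E|\varphi|\approx0$, and
$$Q(0,0)=\mathbb E\big[\varphi(\theta)\,\mathbb E[g(q_0)\mid\theta]\big]\approx0.$$
With Step 2, this contradicts $\operatorname{Cov}_\mu(f,g)\ne0$. ∎

### A.3 Proofs of Corollaries 1 and 2

**Proof of Corollary 1.** By Theorem 1, it suffices to show that the polynomial $\mu\mapsto\operatorname{Cov}_\mu(u,u')$ is not identically zero on the simplex when $u$ and $u'$ are non-constant.

Take two outcomes on which $u$ differs. If $u'$ agrees on them, take a third on which $u'$ has a different value; it differs in $u$ from one of the first two. Either way, some pair of outcomes differs in both $u$ and $u'$. The even lottery on that pair has nonzero covariance. ∎

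**Proof of Corollary 2.** Center the utilities, and let $U$ map $x\in\mathbb R^n$ to $\sum_ix_iu_i$. Almost every profile has two properties.

- $\operatorname{Cov}_\mu(u_C,u_{C'})\ne0$ for all coalitions $C$ and $C'$.
- On every subspace spanned by indicator vectors of coalitions, $U$ is either injective or onto the space of centered functions.

Indeed, there are finitely many conditions, and each fails only on the zero set of a nonzero polynomial.

Suppose that $(C,u_C)$ and $(C',u_{C'})$ conflict. Then $N\setminus C$ and $N\setminus C'$ are disjoint, have at least $n-t$ members each, and are not punishable. Their subsets of size $n-t$ are not punishable either. So if the stated condition holds, Theorem 1(a) applies.

Conversely, let $H$ and $H'$ be disjoint unpunishable sets of size $n-t$. By Gordan's theorem, $\sum_{C\in\mathcal F}\alpha_Cu_C=0$ for some positive weights on a nonempty family $\mathcal F$ of coalitions of size at most $t$ that contain $H$. So $U$ is not injective on the span of their indicator vectors, and these $u_C$ span the centered functions.

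Any penalty $d$ for $H$ has $u_C\cdot d=0$ for all $C\in\mathcal F$, and so $d=0$. The same holds for $H'$. Hence the constraints of $N\setminus H$ and $N\setminus H'$ conflict, and Theorem 1(b) applies. ∎

### A.4 Proof of Theorem 2

Center the utilities. We assign constraints to coalitions and check that none conflict.

Suppose first that no nontrivial nonnegative combination of the $u_i$ vanishes. By Gordan's theorem, some zero-sum $d$ has $u_i\cdot d<0$ for all $i$. Give each coalition $C$ the constraint $(C,u_i)$ for one of its members $i$. No constraint is ever tight, so Theorem 1(a) applies.

Otherwise, let $D$ be a minimal nonempty set with $\sum_{i\in D}\alpha_iu_i=0$ for some positive weights $\alpha_i$. A coalition containing $D$ needs no constraint, because the weighted gains of the members of $D$ always sum to zero. To any other coalition $C$, assign $\sum_{i\in C\cap D}\alpha_iu_i$ if $C$ meets $D$, and the utility of any one member if it does not. Discard functions that are zero. In a protocol that is fair for these constraints, some member of each coalition gains at most a negligible amount.

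Suppose that $(C,u)$ and $(C',u')$ conflict. Since $C$ does not contain $D$, some $j\in D$ lies in $N\setminus C\subseteq C'$.

By minimality, every linear relation among $(u_i)_{i\in D}$ is a multiple of $\alpha$. Otherwise, subtracting a suitable multiple of it from $\alpha$ would give a nonnegative relation with smaller nonempty support. So there is a zero-sum $d$ with
$$\alpha_iu_i\cdot d=1\quad(i\in D\setminus\{j\}),\qquad\alpha_ju_j\cdot d=-(|D|-1).$$

For any constrained coalition $C''$ containing $j$, the assigned function takes the value $|C''\cap D|-|D|<0$ at $d$. Thus $d$ is a penalty for $N\setminus C$ with $u'\cdot d<0$. This contradicts the tightness of $(C',u')$ at $N\setminus C$. Theorem 1(a) now applies. ∎

### A.5 Proof of Proposition 1

**Preliminary Results.** The *count vector* of a set of parties lists how many of its members support each outcome. A coalition's total utility is its count vector.

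**Lemma 4.** *Two constraints conflict if and only if the count vectors of the complements of their coalitions are those of a standoff, and the complements are disjoint.*

*Proof.* Let $H$ and $H'$ be disjoint, with count vectors $h$ and $h'$ and at least $n-t$ members each. Let $x'=\mathbf n-h'$ be non-constant. It suffices to show that $(N\setminus H',x')$ is tight at $H$ exactly when $P(h,h')$ holds.

The count vectors of coalitions of size at most $t$ that contain $H$ are the integer points of
$$\mathcal Q=\{y:\ h\le y\le\mathbf n,\ |y|\le t\}.$$
This polytope has integer vertices. By Farkas' lemma, tightness holds exactly when some constant vector $c\mathbf 1$ is a convex combination of those points with positive weight on $x'$. Equivalently, $c\mathbf 1\in\mathcal Q$ and every inequality that binds at $c\mathbf 1$ also binds at $x'$.

Now $c\mathbf 1\in\mathcal Q$ if and only if $\max_jh_j\le c\le K$. If $\max_jh_j<K$, choose $c$ strictly between the two, so that no inequality binds. If $\max_jh_j=K$, then $c=K$, and the binding inequalities give conditions 1–3. If $\max_jh_j>K$, there is no such $c$. ∎

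**Lemma 5.** *If a standoff exists, then some standoff has $\operatorname{Cov}_\mu(\mathbf n-h,\ \mathbf n-h')>0$.*

*Proof.* Start from a standoff, and write $x=\mathbf n-h$ and $x'=\mathbf n-h'$. We apply two moves and their mirror images. Each preserves admissibility, and neither raises any $\max\{h_j,h'_j\}$.

*First move.* Suppose that $|h|>n-t$. By $P(h',h)$, either $\max_jh'_j<K$ or $t\ne mK$.

If some $j$ has $h_j>0$ and $h'_j<K$, lower $h_j$ by one. This adds no requirement to $P(h,h')$. It also preserves $P(h',h)$, whose first two conditions do not concern $j$ and whose third does not apply.

Otherwise, $h'_j=K\ge h_j$ wherever $h_j>0$. Then $|h'|\ge|h|>n-t$ and $t\ne mK$. Lower both $h_j$ and $h'_j$ by one at such a $j$. Both are now below $K$, so both conditions persist.

Repeating this move leads to $|h|=|h'|=n-t$. Both $x$ and $x'$ then have mean $t/m\ge K$.

*Second move.* Suppose that $x_j>t/m>x'_j$, so that $h_j<h'_j$. Since $x_j>K$, we have $n_j>K$, and condition 1 gives $h'_j<K$. Hence $h'_j<x_j$, that is, $h_j+h'_j<n_j$.

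Choose $i$ with $h_i>h'_i$, and move one unit of $h$ from $i$ to $j$. No entry of $h$ rises to $K$, so $P(h,h')$ persists. Conditions 1 and 2 of $P(h',h)$ concern neither $i$ nor $j$, and $|h|$ is unchanged, so $P(h',h)$ persists.

This move lowers $\sum_j|h_j-h'_j|$. We therefore reach an admissible pair with
$$(x_j-t/m)(x'_j-t/m)\ge0\qquad\text{for every }j.$$
If one of these products is positive, the covariance is positive and we are done.

*The remaining case.* Suppose that for every $j$, one of $x_j$ and $x'_j$ equals $t/m$. Then $K=t/m$ is an integer, and every $n_j\le2K$. Moreover, if $n_k=2K$, then $\max\{h_k,h'_k\}=K$. The same was then true of the original standoff, which by condition 1 had $h_k=h'_k=K$.

Return to the original standoff. Its vectors $x$ and $x'$ are non-constant and sum to at most $mK$. So there are $i$ and $i'$ with $x_i<K$ and $x'_{i'}<K$. It follows that $n_i,n_{i'}\le2K-1$, and that $n_i\le x_i+x'_i\le2K-2$ if $i=i'$. There are three possibilities.

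- *No $n_k$ equals $2K$, and some $n_j\le2K-2$.* Take $\hat x=\hat x'=K\mathbf 1-e_j$. All entries of $\mathbf n-\hat x$ are below $K$, and $2\hat x\ge\mathbf n$. This gives a standoff with positive covariance.
- *Some $n_k=2K$.* Then $k\notin\{i,i'\}$. Both $h$ and $h'$ have maximum $K$, so condition 2 gives $n_i,n_{i'}>K$.
- *Every $n_j=2K-1$.* Then $h_i=K$, so $x'_i=K$ and $|x'|=t$. Some $k$ therefore has $x'_k>K$. Hence $k\notin\{i,i'\}$, and every $n_j>K$.

In the last two cases, $n_i$, $n_{i'}$ and $n_k$ all exceed $K$. Take
$$\hat x=K\mathbf 1-e_i+e_k,\qquad\hat x'=K\mathbf 1-e_{i'}+e_k.$$
Both sum to $t$, and $\hat x+\hat x'\ge\mathbf n$. The entries of $\mathbf n-\hat x$ lie in $[0,K]$. They are below $K$ at $i'$ and $k$, which are the only places where $\hat x'\ne K$. So conditions 1–3 hold, and symmetrically with the roles reversed. The covariance is $\frac1m\langle e_k-e_i,\ e_k-e_{i'}\rangle>0$. ∎

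**Proof of Proposition 1.** Any standoff is realized by two disjoint sets of parties, since $h+h'\le\mathbf n$. The first sentence therefore follows from Lemmas 4 and 5 and Theorem 1.

Let $q=\lceil K\rceil-1$. Split each number $\min\{n_j,2q\}$ as evenly as possible between $h_j$ and $h'_j$, alternating which side gets an odd unit. This gives $h+h'\le\mathbf n$, with all entries below $K$ and with both sums at least $\big\lfloor\frac12\sum_j\min\{n_j,2q\}\big\rfloor$.

For (a), we have $K=t/m$ and $q=\lfloor K\rfloor$. Any standoff has entries at most $q$, so it violates the stated inequality. Conversely, if the inequality fails, shrink the vectors just built to sum $n-t$. Their complements sum to $t$, which is not a multiple of $m$, so they are non-constant.

For (b), let $G(t)=\sum_j\min\{n_j/2,K\}-(n-t)$. This function increases with slope at least one and vanishes at $t^*$. A standoff has $h_j+h'_j\le\min\{n_j,2K\}$, so it requires $G(t)\ge0$.

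If $t\ge t^*+m+1$, then $G(t)\ge m+1$. Since $q\ge K-1$, the vectors built above have sums at least $n-t+1$. Shrink them to sum $n-t$ or $n-t+1$, choosing so that the sum of each complement is not a multiple of $m$. This gives a standoff. ∎

### A.6 Proof of Proposition 2

The constraints are $(C,-e_j)$, where $|C|\le t$ and outcome $j$ has a supporter outside $C$. Let $B$ be a set of at most $t$ parties.

If every outcome has a supporter outside $B$, then a penalty for $B$ is nonnegative and hence zero. Every constraint whose coalition contains $B$ is then tight at $B$. If instead $B$ contains all supporters of some $j$, then $\mathbf 1-me_j$ is a penalty that strictly lowers the function of every such constraint, so none is tight.

A conflict therefore exists exactly when there are two disjoint sets of at least $n-t$ parties, neither of which contains all supporters of any outcome. Such sets contain no lone supporter, so they require $2(n-t)\le n-z$. Conversely, suppose that this inequality holds. Splitting every group of two or more supporters as evenly as possible, and alternating the odd members, produces two such sets.

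So there is no conflict exactly when $2t<n+z$. Finally, $\operatorname{Cov}_\mu(e_j,e_k)$ equals $\mu(j)(1-\mu(j))$ if $j=k$ and $-\mu(j)\mu(k)$ otherwise. It is never zero, so Theorem 1 decides every case. ∎
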